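\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\def\FF{\mathbb F}
\def\sgl{SGL_n(\mathbb F_2)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the distance formula for Coxeter-like graphs}
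\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_n$ be the graph on the invertible symmetric $n\times n$ matrices over $\FF_2$ in which two matrices are adjacent if their difference has rank one. Its distance function was determined by Orel and Vi\v{s}nji\'{c} (2024). A short proof of their result is given, in the following coordinate-free form. If $\rank(A-B)=r>0$, then $d(A,B)=r+2$ whenever $A$ is adjacent to $BA^{-1}B$. Otherwise, $d(A,B)=r+1$ if one of the matrices $A-B$, $A^{-1}-B^{-1}$ is alternate, and $d(A,B)=r$ if neither is. Shortest paths are found by counting neighbors. Neither determinants nor Witt's theorem are needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Graphs whose vertices are matrices over a finite field, and whose edges correspond to differences of rank one, are classical objects in algebraic combinatorics~\cite{BCN} and in the geometry of matrices~\cite{wan}. When all matrices of a given kind are vertices, distances can be read off from canonical forms. For example, in the graph $\widehat{\Gamma}_n$ on all binary symmetric $n\times n$ matrices, the distance between distinct $A$ and $B$ is $\rank(A-B)+1$ if $A-B$ is alternate, and $\rank(A-B)$ if it is not (cf.~\cite[Proposition~5.5]{wan}). The problem becomes harder once paths must avoid the singular matrices.

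This paper concerns the subgraph $\Gamma_n$ that the invertible matrices induce in $\widehat{\Gamma}_n$. It was introduced by Orel~\cite{orel} as a generalization of the Coxeter graph, which is $\Gamma_3$. Orel and Vi\v{s}nji\'{c}~\cite[Theorems~2.1 and~2.3]{OV} computed all distances in $\Gamma_n$, and applied the result to the diameter of $\Gamma_n$ and to binary self-dual codes. Their proof, the only one known to us, writes $B-A$ as a sum of rank-one matrices and modifies the summands until suitable partial sums give invertible matrices. It rests on about twenty auxiliary results, among them several determinant evaluations and the version of Witt's theorem due to Pless~\cite{pless}. Alternate and nonalternate differences are treated by separate arguments.

Here we prove both theorems in full by a much shorter argument. The idea is to follow a vertex $A$ together with its image $BA^{-1}B$ under an automorphism that fixes $B$. All cases of the distance formula can be read off from the three differences between $A$, $B$, and $BA^{-1}B$, and these differences change in a transparent way along an edge. To find the first step of a shortest path we then count. Apart from small ranks and one exceptional case, there are at least $2^{r-2}$ candidates, where $r=\rank(A-B)$, and at most five of them fail.

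Some ingredients come from earlier work. That inversion is an automorphism of $\Gamma_n$ is recorded in~\cite[Section~8]{OV}, although it is not used there to compute distances. Our lower bound $r+2$ is a streamlined form of~\cite[Lemma~4.7]{OV}. The matching path starts with a step out of the column space of $A-B$, as the corresponding paths in~\cite{OV} do. The overall plan, which is to lower a rank by one while avoiding an exceptional class, is familiar from Scherk's work on shortest products of reflections~\cite{scherk}.

Section~\ref{s2} fixes the notation and states the distance formula, both in our form (Theorem~\ref{main}) and in the form of~\cite{OV} (Theorems~\ref{nonalter} and~\ref{alter}). Sections~\ref{s3} and~\ref{s4} contain the auxiliary lemmas. Theorem~\ref{main} is proved in Section~\ref{s5}, and the other two theorems are read off from it in Section~\ref{s6}.

\section{Notation and the statements of the results}
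\label{s2}

All matrices and vectors are over $\FF_2$, so sums and differences coincide. We write $S_n(\FF_2)$ for the set of symmetric $n\times n$ matrices and $\sgl$ for the set of its invertible members. The identity matrix, the all-one matrix, the all-one vector, and the standard basis vectors are $I$, $J$, $\bj$, and $\be_i$. The column space of $S$ is $\im S$, and $\diag S$ is the diagonal of $S$, viewed as a column vector. Following~\cite{OV}, we put $\bx^2=\bx\bx^\top$ and $\bx\circ\by=\bx\by^\top+\by\bx^\top$, so that $(\bx+\by)^2=\bx^2+\by^2+\bx\circ\by$. For $S\in S_n(\FF_2)$ we have
\[
\bu^\top S\bu=\bu^\top\diag S,\qquad \diag(XSX^\top)=X\diag S,\qquad \diag(\bx^2)=\bx .
\]
In particular, $\bu\mapsto\bu^\top S\bu$ is a linear functional. It is zero exactly when $\diag S=0$, in which case $S$ is called \emph{alternate}.

We quote only two classical facts (see~\cite{albert} or~\cite[Proposition~1.34, Corollary~1.36]{wan}). An alternate matrix has even rank. A nonalternate symmetric matrix of rank $r$ equals $\bx_1^2+\cdots+\bx_r^2$ for some linearly independent $\bx_1,\ldots,\bx_r$. In particular, the symmetric matrices of rank one are the matrices $\bx^2$ with $\bx\neq0$.

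The graph $\Gamma_n$ has vertex set $\sgl$. We write $A\sim B$ for its adjacency relation $\rank(A-B)=1$, and $d(A,B)$ for its distance function.

\begin{thm}\label{main}
Let $A,B\in\sgl$ be distinct and let $r=\rank(A-B)$.
\begin{enumerate}
\item If $A\sim BA^{-1}B$, then $d(A,B)=r+2$.
\item If $A\not\sim BA^{-1}B$ and at least one of $A-B$, $A^{-1}-B^{-1}$ is alternate, then $d(A,B)=r+1$.
\item In all other cases, $d(A,B)=r$.
\end{enumerate}
\end{thm}

\begin{remark}
The condition in (i) says that $AB^{-1}+BA^{-1}$ has rank one, so it is symmetric in $A$ and $B$. For $B=I$ it says that $A$ is adjacent to its own inverse. When it fails, $d(A,B)$ is the larger of the distances $d_{\widehat{\Gamma}_n}(A,B)$ and $d_{\widehat{\Gamma}_n}(A^{-1},B^{-1})$.
\end{remark}

In coordinates, Theorem~\ref{main} becomes the following two results, which are Theorems~2.1 and~2.3 in~\cite{OV}.

\begin{thm}\label{nonalter}
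Suppose that $A$ and $B=A+\sum_{i=1}^r\bx_i^2$ lie in $\sgl$, where $r\geq1$ and $\bx_1,\ldots,\bx_r$ are linearly independent. Put $G=[\bx_i^\top A^{-1}\bx_j]_{i,j=1}^r$.
\begin{enumerate}
\item If $\diag G=\bj$, then $d(A,B)=r+2$ for $G=J$, and $d(A,B)=r+1$ for $G\neq J$.
\item If $\rank G=1$ and $\Tr G=0$, then $d(A,B)=r+2$.
\item In all other cases, $d(A,B)=r$.
\end{enumerate}
\end{thm}

\begin{thm}\label{alter}
Suppose that $A$ and $B=A+\sum_{i=1}^{r+1}\bx_i^2$ lie in $\sgl$, where $r>0$ is even, $\bx_1,\ldots,\bx_r$ are linearly independent, and $\bx_{r+1}=\bx_1+\cdots+\bx_r$. Put $\widetilde G=[\bx_i^\top A^{-1}\bx_j]_{i,j=1}^{r+1}$.
\begin{enumerate}
\item If $\rank\widetilde G\neq1$, then $d(A,B)=r+1$.
\item If $\rank\widetilde G=1$, then $d(A,B)=r+2$.
\end{enumerate}
\end{thm}

\section{Auxiliary results on symmetric matrices}
\label{s3}

Lemma~\ref{update} is standard. Parts (ii) and (iii) are binary cases of Wedderburn's rank reduction and of the Sherman--Morrison formula.

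\begin{lemma}\label{update}
Let $S\in S_n(\FF_2)$ and $0\neq\bx\in\FF_2^n$.
\begin{enumerate}
\item If $\bx\notin\im S$, then $S+\bx^2$ is nonalternate and has rank $\rank S+1$.
\item If $\bx=S\bu$, then $S+\bx^2$ has rank $\rank S$ if $\bu^\top S\bu=0$, and rank $\rank S-1$ if $\bu^\top S\bu=1$.
\item If $S$ is invertible, then $S+\bx^2$ is invertible if and only if $\bx^\top S^{-1}\bx=0$. Its inverse is then $S^{-1}+(S^{-1}\bx)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\im S=(\ker S)^\perp$, some $\bv\in\ker S$ satisfies $\bx^\top\bv=1$, and then $\bv^\top(S+\bx^2)\bv=1$. Moreover, $\ker(S+\bx^2)=\ker S\cap\bx^\perp$ is a hyperplane in $\ker S$.

(ii) From $(S+\bx^2)\bv=S\big(\bv+(\bu^\top S\bv)\bu\big)$ we get
\[
\ker S\subseteq\ker(S+\bx^2)\subseteq\ker S+\langle\bu\rangle .
\]
It remains to note that $\bu\notin\ker S$ and $(S+\bx^2)\bu=(1+\bu^\top S\bu)\bx$.

(iii) Apply (ii) to $\bu=S^{-1}\bx$. The formula is checked by multiplying out.
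\end{proof}

\begin{lemma}\label{squares}
Let $S\in S_n(\FF_2)$ have rank at least two, and let $\bs=\diag S$.
\begin{enumerate}
\item If $\im S=\langle\ba,\bb\rangle$, then $S+\bs^2=\ba\circ\bb$.
\item There are at most three vectors $\bx$ such that $S=\bx^2+\by^2+\bw^2$ for some $\by,\bw\in\FF_2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $S+\bs^2\neq0$ because $\rank S\geq2$.

(i) Being symmetric with columns in $\langle\ba,\bb\rangle$, the matrix $S$ has the form $\alpha\ba^2+\beta\bb^2+\gamma\,\ba\circ\bb$. Hence $\bs=\alpha\ba+\beta\bb$ and $S+\bs^2=(\gamma+\alpha\beta)\,\ba\circ\bb$. The coefficient is nonzero, so it is $1$.

(ii) If $S=\bx^2+\by^2+\bw^2$, then $\bs=\bx+\by+\bw$ and
\[
S+\bs^2=\bx\circ\by+\bx\circ\bw+\by\circ\bw=(\bx+\bs)\circ(\by+\bs).
\]
As this matrix is nonzero, $\bx+\bs$ and $\by+\bs$ form a basis of its column space. So $\bx+\bs$ is one of the three nonzero vectors in a plane that depends only on $S$.
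\end{proof}

\section{Auxiliary results on neighbors in $\Gamma_n$}
\label{s4}

From now on, $B\in\sgl$ is fixed. To a vertex $A$ we attach the symmetric matrices
\[
D=A+B,\qquad N=B+BA^{-1}B,\qquad M=A+BA^{-1}B=D+N,
\]
the space $W=\im D$, and its dimension $r$. Multiplying out gives
\begin{equation}\label{identities}
M=DA^{-1}D,\qquad N=DA^{-1}B=BA^{-1}D=B(A^{-1}+B^{-1})B .
\end{equation}
Thus $D$ and $N$ have the same column space and the same kernel, and $N$ is alternate if and only if $A^{-1}-B^{-1}$ is. Define the \emph{type} of $A$ by
\[
t=\begin{cases}
2&\text{if }\rank M=1,\\
1&\text{if }\rank M\neq1,\ A\neq B,\text{ and $D$ or $N$ is alternate},\\
0&\text{otherwise}.
\end{cases}
\]
Theorem~\ref{main} asserts that $d(A,B)=r+t$.

By Lemma~\ref{update}~(iii), the neighbors of $A$ are the matrices $A'=A+\bx^2$ with $\bx\neq0$ and $\bx^\top A^{-1}\bx=0$. Primes will mark the objects attached to $A'$, and $\by$ will always denote
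\[
\by=BA^{-1}\bx=\bx+DA^{-1}\bx .
\]
The formula for the inverse in the same lemma yields
\begin{equation}\label{step}
D'=D+\bx^2,\qquad N'=N+\by^2,\qquad M'=M+\bx^2+\by^2 .
\end{equation}
If $\bx=D\bu$ lies in $W$, then \eqref{identities} shows that
\begin{equation}\label{inside}
\by=N\bu,\qquad \bx+\by=M\bu,\qquad \bx^\top A^{-1}\bx=\bu^\top M\bu=\bu^\top D\bu+\bu^\top N\bu .
\end{equation}

\begin{lemma}\label{small}
If $r\leq1$, then $t=0$. If $r=2$, then $M=(\diag D)^2+(\diag N)^2$, and so $t=2$ if and only if exactly one of $D$, $N$ is alternate.
\end{lemma}

\begin{proof}
If $r=0$, then $A=B$. If $W=\langle\bz\rangle\neq0$, then $D=N=\bz^2$ is nonalternate and $M=0$. If $r=2$, then $D+(\diag D)^2=N+(\diag N)^2$ by Lemma~\ref{squares}~(i).
\end{proof}

\begin{lemma}\label{lower}
Every vertex $A$ satisfies $d(A,B)\geq r+t$.
\end{lemma}

\begin{proof}
We may assume that $k=d(A,B)$ is finite and positive. The matrices $D$ and $N$ vanish at the vertex $B$. By \eqref{step}, each of them therefore has the form $\bz_1^2+\cdots+\bz_k^2$, and $r\leq\dim\langle\bz_1,\ldots,\bz_k\rangle\leq k$. If one of these two sums is alternate, then its diagonal $\bz_1+\cdots+\bz_k$ is zero, and $r\leq k-1$. This settles the types $0$ and $1$.

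For type $2$ we use induction on $k$. Let $M=\bw^2$, and let $A'=A+\bx^2$ be a neighbor with $d(A',B)=k-1$. If $\bx\notin W$, then $k-1\geq r'=r+1$ by Lemma~\ref{update}~(i). If $\bx=D\bu$, then \eqref{inside} gives $\bw^\top\bu=\bu^\top M\bu=0$, whence $\bx+\by=M\bu=0$ and $M'=M$. So $A'$ is again of type $2$, and by induction $k-1\geq r'+2\geq r+1$.
\end{proof}

We next count the neighbors with $\bx\in W$. For $\delta\in\{0,1\}$, let
\[
W_\delta=\{D\bu:\ \bu^\top D\bu=\bu^\top N\bu=\delta\}\setminus\{0\}.
\]
By \eqref{inside} and Lemma~\ref{update}~(ii), each $\bx\in W_\delta$ gives a neighbor $A'=A+\bx^2$ with $r'=r-\delta$.

\begin{lemma}\label{count}
Let $A\neq B$ and $t\neq2$.
\begin{enumerate}
\item If $t=0$, then $|W_1|\geq2^{r-2}$. If $t=1$, then $|W_0|\geq2^{r-1}-1$.
\item Among the vectors $\bx\in W_0\cup W_1$, at most one makes $D'$ alternate, at most one makes $N'$ alternate, and at most three give $\rank M'=1$. For all the others, $A'$ is of type $0$.
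\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\ker D=\ker N$, the rules $D\bu\mapsto\bu^\top D\bu$ and $D\bu\mapsto\bu^\top N\bu$ define linear functionals on $W$. If $t=0$, then both are nonzero. They are then equal or linearly independent, so both take the value $1$ on $2^{r-1}$ or on $2^{r-2}$ vectors. If $t=1$, then one of them is zero, so they have at least $2^{r-1}$ common zeros.

(ii) By \eqref{step}, $D'$ is alternate only for $\bx=\diag D$, and $N'$ only for $\by=\diag N$, where $\by$ determines $\bx$. If $M=0$, then $\bx=\by$ by \eqref{inside}, and $M'=0$. Otherwise $\rank M\geq2$. In this case $M'=\bw^2$ means that $M=\bx^2+\by^2+\bw^2$, and Lemma~\ref{squares}~(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that
\begin{equation}\label{claim}
\text{every vertex $A\neq B$ has a neighbor $A'$ of type $0$ with $r'=r+t-1$.}
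\end{equation}
Induction on $r$ then gives $d(A,B)\leq r$ for the vertices of type $0$. A further application of \eqref{claim} gives $d(A,B)\leq r+t$ for all vertices, and equality holds by Lemma~\ref{lower}.

\medskip\noindent\textbf{Case 1.} Let $t=0$. For $r\neq3$ we choose $\bx$ in the set $W_1$, which is nonempty by Lemma~\ref{count}~(i). If $r\leq2$, then any choice works by Lemma~\ref{small}. If $r\geq5$, then $|W_1|\geq8$, while Lemma~\ref{count}~(ii) excludes at most five vectors. If $r=4$, then $|W_1|\geq4$ and at most three vectors are excluded, since $D'$ and $N'$ have odd rank and cannot be alternate.

Let $r=3$. Write $D=XX^\top$, where $X$ has linearly independent columns $\bx_1,\bx_2,\bx_3$, and put $K=I+X^\top A^{-1}X$. Then $N=D+DA^{-1}D=XKX^\top$, so $K$ is invertible and $\diag K\neq0$. We claim that some $i$ satisfies
\[
K_{ii}=1\qquad\text{and}\qquad K\be_i\neq\diag K .
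\]
Suppose not. As the columns of $K$ are distinct, $K$ then has a single nonzero diagonal entry, say $K_{33}$, and $K\be_3=\diag K=\be_3$. Invertibility forces $K=\be_1\circ\be_2+\be_3^2$. Hence $M=X(I+K)X^\top=(\bx_1+\bx_2)^2$, which contradicts $t=0$.

Take $\bx=\bx_i$ for such an $i$. Then $\bx^\top A^{-1}\bx=1+K_{ii}=0$ and $\by=XK\be_i$. The matrix $D'=\sum_{j\neq i}\bx_j^2$ is nonalternate of rank two, and $\diag N'=X(\diag K+K\be_i)\neq0$. By Lemma~\ref{small}, $A'$ is of type $0$.

\medskip\noindent\textbf{Case 2.} Let $t=1$, so that $r$ is even. We choose $\bx$ in $W_0$. If $r\geq4$, then $|W_0|\geq7$ and at most five vectors are excluded, by Lemma~\ref{count}. If $r=2$, then Lemma~\ref{small} shows that $D$ and $N$ are both alternate and $M=0$. Any $\bx\in W_0$ then gives $\by=\bx$, so $M'=0$ and $D'=N'=D+\bx^2$ is nonalternate.

\medskip\noindent\textbf{Case 3.} Let $t=2$ and $M=\bw^2$. By \eqref{identities}, the matrix $DA^{-1}$ maps $\FF_2^n$ onto $W$, and it maps $W$ onto $\langle\bw\rangle$. Since $r\geq2$ by Lemma~\ref{small}, there is a vector $\bx$ with
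\[
DA^{-1}\bx\in W\setminus\langle\bw\rangle,
\]
and no such vector lies in $W$. Pick $\bu$ with $\bw^\top\bu=1$. Adding $D\bu$ to $\bx$ preserves the displayed condition and changes $\bx^\top A^{-1}\bx$ by $\bu^\top M\bu=1$. We may therefore assume that $\bx^\top A^{-1}\bx=0$, so that $A'=A+\bx^2$ is a neighbor of $A$.

Now $\bx\notin W$ and $\bx+\by\in W\setminus\langle\bw\rangle$. Consequently, $\by\notin W$ and the vectors $\bw,\bx,\by$ are linearly independent. By Lemma~\ref{update}~(i), $D'$ and $N'$ are nonalternate of rank $r+1$, while $M'=\bw^2+\bx^2+\by^2$ has rank three. Thus $A'$ is of type $0$.
\end{proof}

\section{Proofs of Theorems~\ref{nonalter} and~\ref{alter}}
\label{s6}

Let $X$ be the matrix with columns $\bx_1,\ldots,\bx_r$, and let $G=X^\top A^{-1}X$. These columns are linearly independent, so a matrix $K\in S_r(\FF_2)$ has the same rank as $XKX^\top$, and one of the two is alternate exactly when the other is.

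\begin{proof}[Proof of Theorem~\ref{nonalter}]
Here $D=XX^\top$ is nonalternate of rank $r$, and \eqref{identities} gives $M=XGX^\top$ and $N=X(I+G)X^\top$. In particular, $I+G$ is invertible. If $G=\bg^2$ has rank one, then $0\neq(I+G)\bg=(1+\Tr G)\bg$, so $\Tr G=0$. Hence $t=2$ if and only if $\rank G=1$ and $\Tr G=0$. Further, $N$ is alternate if and only if $\diag G=\bj$, and such a matrix $G$ has rank one if and only if $G=\bj^2=J$. All three statements now follow from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alter}]
Here $D=X(I+J)X^\top$, and $(I+J)^2=I$ because $r$ is even. So $D$ is alternate of rank $r$, and $M=X(I+J)G(I+J)X^\top$ has the same rank as $G$. The matrix $\widetilde G$ arises from $G$ by appending the sum of the columns and then the sum of the rows, so it has this rank too. Thus $t=2$ if $\rank\widetilde G=1$, and $t=1$ otherwise. Theorem~\ref{main} completes the proof.
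\end{proof}

\end{document}
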